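\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bbr{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remn}{Remark}
\newenvironment{pf}{\noindent{\it Proof}\rm.}{\hfill q.e.d.\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large BESSEL'S INEQUALITY AND THE EIGENVALUE GAPS\\[.3em]
OF SCHR\"ODINGER OPERATORS ON SUBMANIFOLDS}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\narrower\small
A short proof is given of Harrell's theorem that every eigenvalue gap of
$H=-\Delta+V$, on a compact manifold immersed in Euclidean space, is
controlled by the operator
$$H_{1/4}=-\Delta+\frac{h^2}{4},$$
where $h$ is the unnormalized mean curvature. The dimension and codimension
are arbitrary, and a Dirichlet boundary is allowed.

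The Rayleigh--Ritz principle and Bessel's inequality are applied to the
products of the eigenfunctions with the coordinates. They turn out to bound
the same finite sum from opposite sides, and the theorem is the comparison
of the two bounds. No sum rule is needed. Sharpness at every non-zero gap
of a sphere is reduced to the fact that multiplication by a coordinate
raises the degree of a polynomial by one.
\par}

\section{Introduction}

The spacing of the eigenvalues of a Schr\"odinger operator
$$H=-\Delta+V$$
on a $d$-dimensional submanifold of $\bbr^\nu$ is limited by the mean
curvature. For hypersurfaces, Harrell \cite[Theorem 3.1]{Har07} proved that
$$\Gamma:=\lambda_2-\lambda_1\le\frac4d\,\langle u_1,H_{1/4}u_1\rangle .$$
He extended this bound to all the gaps $\lambda_{n+1}-\lambda_n$, and showed
that the extension is attained at every non-zero gap of the two-sphere
\cite[Corollaries 4.3 and 4.4]{Har07}. Higher codimension was treated in
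\cite{ChCh08,EHI09}. The purpose of this article is to obtain the
fundamental bound, its extension, and their sharpness from a single
line, \eqref{chain} below.

Two methods have been used for the extension. Both rest on the trial
functions of Payne, P\'olya, and Weinberger \cite{PPW56} and on the weights
and the symmetry exploited by Yang \cite{Yan91}, as does the present proof.
In the variational method \cite{Yan91,Ash02,ChCh08}, the trial functions are
orthogonalized, and the resulting correction terms are carried through a
Cauchy--Schwarz estimate until they cancel. In the algebraic method
\cite{HaSt97,LePa02,Har07}, whose most economical form is the trace identity
of Harrell and Stubbe \cite{HaSt10,HaSt11}, commutators are expanded over
the whole spectrum. The double series is then split into a block that
cancels and a remainder that has a sign. Here there are no correction terms
to carry and no series to split: two textbook inequalities are joined by
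interchanging the indices in a finite sum.

The greatest saving concerns sharpness. This was verified by summing
the eigenvalues of $S^2$ in \cite{Har07}, by computer algebra for $S^d$ in
\cite{EHI09}, and by solving a recurrence for the multiplicities in
\cite{PrSt25}, where all compact symmetric spaces of rank one are treated and
further history is given. The proof below for $S^d$ uses no formula for
the eigenvalues or their multiplicities.

Section 2 contains the one geometric calculation and the bound on $\Gamma$.
The higher gaps and the sphere are the subject of Section 3.

\section*{Notation}
\begin{itemize}
\item[]
$M$ is a smooth, compact, connected Riemannian manifold of dimension
$d\ge1$, with or without boundary, and
${\bf X}=(X_1,\dots,X_\nu):M\to\bbr^\nu$ is an isometric immersion.
Tangent vectors are regarded as vectors in $\bbr^\nu$.
\item[]
${\bf h}$ is the trace of the second fundamental form, a normal vector
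field, and $h:=|{\bf h}|$. On a hypersurface with principal curvatures
$\kappa_j$, $h^2=(\sum_j\kappa_j)^2$. For $g\in\bbr$, $H_g:=-\Delta+gh^2$.
\item[]
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the real space $L^2(M)$.
On $\bbr^\nu$-valued functions, operators act componentwise and inner
products are summed over the components.
\item[]
$V$ is real, bounded, and measurable, and $H=-\Delta+V$ is the Friedrichs
extension from the smooth functions of compact support in the interior of
$M$. Its domain is $D(H)=\{f\in W_0^1(M):\Delta f\in L^2(M)\}$. By the
product rule, $D(H)$ is preserved under multiplication by each $X_m$.
\item[]
$\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $H$, with real
orthonormal eigenfunctions $u_j$. Finally,
${\cal E}_z:={\rm span}\{u_k:\lambda_k\le z\}$, and
$$E_j:=\langle u_j,H_{1/4}u_j\rangle
=\int_M\Bigl(|\nabla u_j|^2+\frac{h^2}{4}\,u_j^2\Bigr).$$
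\end{itemize}

Fix $n\ge1$ and $z\in[\lambda_n,\lambda_{n+1}]$, and for $j\le n$ put
$$T:=z-H,\qquad a_j:=z-\lambda_j\ge0,\qquad {\bf v}_j:={\bf X}u_j .$$
For $f\in D(H)$, the Rayleigh--Ritz principle gives
\begin{equation}\label{RR}
\langle f,Tf\rangle\le\sum_{k=1}^n a_k\langle f,u_k\rangle^2,
\end{equation}
and Bessel's inequality for $Tf$ reads
\begin{equation}\label{Bessel}
\sum_{k=1}^n a_k^2\langle f,u_k\rangle^2\le\|Tf\|^2 .
\end{equation}
Indeed, if $r$ is the part of $f$ orthogonal to $u_1,\dots,u_n$, the right
side exceeds the left by
$\langle r,(H-z)r\rangle\ge(\lambda_{n+1}-z)\|r\|^2\ge0$ in \eqref{RR}, and by
$\|Tr\|^2$ in \eqref{Bessel}. Thus both are equalities exactly when $Tr=0$,
that is, when $f\in{\cal E}_z$.

\begin{lemma}\label{lem}
With this notation,
\begin{equation}\label{key}
\sum_{j=1}^n a_j^2\,\langle{\bf v}_j,T{\bf v}_j\rangle
\le\sum_{j=1}^n a_j\,\|T{\bf v}_j\|^2 .
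\end{equation}
Equality holds if and only if $X_mu_j\in{\cal E}_z$ for all $m$ and all $j$
with $\lambda_j<z$.
\end{lemma}

\begin{remn}
\rm Rewritten with commutators, \eqref{key} is the known inequality of
\cite[Theorem 5]{HaSt97} and \cite[Corollary 2.8]{LePa02}. The closest
earlier argument is that of \cite[\S2]{HaSt10} and \cite[\S2]{HaSt11}, where
the difference of the two sides is computed exactly. What is contributed
here is the form \eqref{key}, in which that computation becomes unnecessary.
\end{remn}

\begin{pf}
The numbers $w_{jk}:=\bigl|\int_M{\bf X}u_ju_k\bigr|^2$ are symmetric in $j$
and $k$. Applying \eqref{RR} and \eqref{Bessel} to the components of
${\bf v}_j$, with all sums running from $1$ to $n$,
\begin{equation}\label{chain}
\sum_j a_j^2\langle{\bf v}_j,T{\bf v}_j\rangle
\le\sum_{j,k}a_j^2a_k\,w_{jk}
=\sum_{j,k}a_ja_k^2\,w_{jk}
\le\sum_j a_j\|T{\bf v}_j\|^2 .
\end{equation}
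The two ends agree exactly when \eqref{RR} and \eqref{Bessel} are equalities
for every component of each ${\bf v}_j$ with $a_j>0$.
\end{pf}

\section{The fundamental gap when $M$ is an immersed submanifold}

The geometry enters through three standard facts. The first is Beltrami's
formula, and the other two hold because $\nabla X_m$ is the tangential
projection of the $m$-th coordinate vector:
\begin{equation}\label{geom}
\Delta{\bf X}={\bf h},\qquad
(\nabla X_m\cdot\nabla u)_{m=1}^{\nu}=\nabla u,\qquad
\sum_{m=1}^\nu|\nabla X_m|^2=d .
\end{equation}

\begin{prop}\label{prop}
For each $j\le n$,
\begin{equation}\label{ident}
\|T{\bf v}_j\|^2-a_j\langle{\bf v}_j,T{\bf v}_j\rangle=4E_j-d\,a_j .
\end{equation}
\end{prop}

\begin{remn}
\rm The use of \eqref{geom} for eigenvalue bounds is familiar from Reilly
\cite{Rei77}, and the two integrals below are evaluated as in \cite{EHI09}.
\end{remn}

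\begin{pf}
Drop the index $j$. By the product rule and \eqref{geom},
\begin{equation}\label{product}
T{\bf v}=a{\bf v}+{\bf p},\qquad {\bf p}:=2\nabla u+u\,{\bf h},
\end{equation}
so the left side of \eqref{ident} is
$\langle{\bf p},T{\bf v}\rangle=\|{\bf p}\|^2+a\langle{\bf p},{\bf v}\rangle$.
Since $\nabla u$ is tangent and ${\bf h}$ is normal, $\|{\bf p}\|^2=4E$.
Since $u\,p_m={\rm div}(u^2\nabla X_m)$,
$$\langle{\bf p},{\bf v}\rangle
=\sum_m\int_M X_m\,{\rm div}(u^2\nabla X_m)
=-\sum_m\int_M u^2|\nabla X_m|^2=-d\,\|u\|^2=-d .$$
The integration by parts is valid for smooth $u$ of compact support in the
interior, and it extends to $W_0^1(M)$ because
$\langle{\bf p},{\bf v}\rangle$ and $\|u\|^2$ depend continuously on $u$ in
that space.
\end{pf}

Theorem 3.1 of \cite{Har07} follows, in any codimension:

\begin{thm}\label{fund}
The fundamental gap of $H$ satisfies
\begin{equation}\label{gap}
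\Gamma\le\frac1d\int_M\bigl(4|\nabla u_1|^2+h^2u_1^2\bigr)
=\frac4d\,\langle u_1,H_{1/4}u_1\rangle .
\end{equation}
\end{thm}

\begin{remn}
\rm For this one gap, a proof of similar length results from combining
\eqref{geom} with the operator inequality $(H-\lambda_1)(H-\lambda_2)\ge0$
used in \cite{Har07}. There, however, a second method is needed for the
higher gaps, whereas the present proof applies to them unchanged.
\end{remn}

\begin{pf}
With $n=1$ and $z=\lambda_2$, \eqref{key} and \eqref{ident} give
$\Gamma\,(4E_1-d\,\Gamma)\ge0$. Divide by $\Gamma$; if $\Gamma=0$ there is
nothing to prove.
\end{pf}

The eigenfunctions can be eliminated from such bounds. Because
$\lambda_j=\int_M(|\nabla u_j|^2+Vu_j^2)$, the inequality
\begin{equation}\label{elim}
E_j\le\sigma\lambda_j+\delta
\end{equation}
holds for all $j$ in each of the following cases:
\begin{itemize}
\item[a)] $V$ is arbitrary, $\sigma:=1$, and
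$\delta:=\sup_M\bigl(\frac{h^2}{4}-V\bigr)$;
\item[b)] $H=H_g$ with $g>0$, $\sigma:=\max\bigl(1,\frac1{4g}\bigr)$, and
$\delta:=0$.
\end{itemize}
Substitution into \eqref{gap} yields Corollaries 3.2 and 3.3 of \cite{Har07}:

\begin{cor}\label{ratio}
In cases {\rm a)} and {\rm b)}, $\Gamma\le\frac4d\,(\sigma\lambda_1+\delta)$.
\end{cor}

\section{Bounds on all gaps, and equality when $M$ is a sphere}

\begin{thm}\label{all}
For every $n\ge1$ and $z\in[\lambda_n,\lambda_{n+1}]$,
\begin{equation}\label{yang}
\sum_{j=1}^n(z-\lambda_j)^2
\le\frac4d\sum_{j=1}^n(z-\lambda_j)\,\langle u_j,H_{1/4}u_j\rangle .
\end{equation}
If $M$ is a round sphere in $\bbr^{d+1}$ and $V$ is constant, equality holds
at $z=\lambda_n$ and at $z=\lambda_{n+1}$.
\end{thm}

\begin{remn}
\rm In \cite{PrSt25} the selection rule for products of spherical harmonics
is deduced from the equality. The proof below runs in the opposite
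direction. It uses only the classical fact that the eigenspaces of the
lowest $\ell+1$ distinct eigenvalues of $-\Delta$ on a sphere together span
the restrictions of the polynomials of degree at most $\ell$
(see \cite[Chapter IV, \S2]{StWe71}).
\end{remn}

\begin{pf}
By \eqref{key} and \eqref{ident}, $\sum_{j\le n}a_j(4E_j-d\,a_j)\ge0$, which
is \eqref{yang}.

On the sphere, if $z$ is an eigenvalue, then ${\cal E}_z$ consists of the
polynomials of degree at most $\ell$, for some $\ell$, and each $u_j$ with
$\lambda_j<z$ is a polynomial of degree at most $\ell-1$. Hence
$X_mu_j\in{\cal E}_z$, and equality holds by Lemma~\ref{lem}.
\end{pf}

It remains to solve a quadratic inequality. Write
$$\overline{\lambda_n}:=\frac1n\sum_{j=1}^n\lambda_j,\qquad
\overline{\lambda_n^2}:=\frac1n\sum_{j=1}^n\lambda_j^2 .$$

\begin{cor}\label{interval}
With $\sigma$ and $\delta$ as in case {\rm a)} or {\rm b)}, let
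$$c_n:=\Bigl(1+\frac{2\sigma}{d}\Bigr)\overline{\lambda_n}+\frac{2\delta}{d},
\qquad
D_n:=c_n^2-\Bigl(1+\frac{4\sigma}{d}\Bigr)\overline{\lambda_n^2}
-\frac{4\delta}{d}\,\overline{\lambda_n}.$$
Then $D_n\ge\frac14(\lambda_{n+1}-\lambda_n)^2$, and
\begin{equation}\label{incl}
[\lambda_n,\lambda_{n+1}]\subseteq
\bigl[\,c_n-\sqrt{D_n},\ c_n+\sqrt{D_n}\,\bigr].
\end{equation}
On a round sphere of any dimension the two intervals coincide at every
non-zero gap, in case {\rm a)} with $V$ constant and in case {\rm b)} with
$g=\frac14$. The sphere also gives equality in {\rm Corollary~\ref{ratio}},
case {\rm b)}, for all $0<g\le\frac14$.
\end{cor}

\begin{remn}
\rm Theorem~\ref{all} and this corollary are Corollaries 4.3 and 4.4 of the
arXiv text of \cite{Har07}, with three necessary corrections.
(i) A factor $1/n$ printed on the right of \eqref{yang} must be deleted, as
noted in \cite{HaSt11}; it also affects the discriminant in case a).
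(ii) The term $2\delta/d$ in $c_n$ is missing there. Without it, the bound for
$-\Delta$ on the unit sphere would read $d=\lambda_2\le d/2$.
(iii) The strict inequality $D_n>0$ holds at every non-zero gap, but can fail
if $\lambda_n=\lambda_{n+1}$. For $H_{1/4}$ on the unit sphere $S^{12}$, the
first $168$ eigenvalues are $36,48,62,78$, taken $1,13,90,64$ times, and
$D_{168}=78^2-\frac43\cdot4563=0$.
\end{remn}

\begin{pf}
By \eqref{yang} and \eqref{elim}, the polynomial
$$\frac1n\sum_{j=1}^n(z-\lambda_j)
\Bigl(z-\lambda_j-\frac4d(\sigma\lambda_j+\delta)\Bigr)=(z-c_n)^2-D_n$$
is nonpositive on $[\lambda_n,\lambda_{n+1}]$. This gives \eqref{incl} and
the bound on $D_n$.

On a sphere $h$ is constant, so \eqref{elim} is an equality for all $j$ in
case a) with $V$ constant, and in case b) with $g=\frac14$. By
Theorem~\ref{all} the polynomial then vanishes at $\lambda_n$ and
$\lambda_{n+1}$. When these are distinct, they are its two roots
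$c_n\pm\sqrt{D_n}$.

Finally, for $H_g$ on a sphere with $0<g\le\frac14$, the function $u_1$ is
constant, so $E_1=h^2/4=\sigma\lambda_1$. Equality in \eqref{yang} with $n=1$
and $z=\lambda_2>\lambda_1$ then states that
$\Gamma=\frac4dE_1=\frac4d\sigma\lambda_1$.
\end{pf}

\end{document}
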